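\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\one{\mathbbm 1}
\def\HH{\mathcal H}
\def\GG{\mathcal G}
\def\RR{\mathcal R}
\def\WW{\mathcal W}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\k{\kappa}
\def\s{\sigma}
\def\o{\omega}
\def\L{\Lambda}
\def\sm{\setminus}

\keywords{Gibbsianness, quasilocality, Ising model, spin-flip dynamics, reentrance, Pirogov--Sinai theory, Sturmian sequences}
\subjclass[2020]{Primary 82C20; secondary 82B20, 60K35}

\begin{document}

\title{The Ising model under spin flip: Repeated loss and recovery of quasilocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
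We study low-temperature Ising ferromagnets on $\Z^d$, $d\ge2$, under independent spin flips. Since the work of van Enter, Fern\'andez, den Hollander and Redig, their Gibbs-non-Gibbs transitions have been expected to be sharp, so that the non-Gibbsian times form a single interval. We show that this is false.

For the nearest-neighbor model with symmetric flips and an open interval of external fields, the Gibbs property is lost, recovered, lost again and recovered again. With biased flips, the same model can go through arbitrarily many such cycles. So can translation-invariant finite-range ferromagnets in zero field under symmetric flips. Each regime lasts for a time interval of positive length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Loss and recovery of the Gibbs property}
A Gibbs measure exposed to independent noise need not stay Gibbsian. The basic example is due to van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR}. They start the Ising model on $\Z^d$ in a low-temperature equilibrium state and let the spins flip independently. The law $\mu_t$ at time $t$ is Gibbsian for small $t$. In zero field it is non-Gibbsian for all large $t$. In a nonzero field it is Gibbsian for large $t$, and it can be non-Gibbsian at intermediate times.

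These results leave gaps on the time axis. The expectation has been that nothing further happens in the gaps: the Gibbs property is lost once and recovered at most once. Jahnel and K\"ulske \cite{JK} proved this scenario for the continuum Widom--Rowlinson model, where the loss is immediate and the recovery time is explicit. In \cite[Section 1.3]{JK} they record that the corresponding statements for the Ising model, both in zero and in nonzero field, were unproved.

\subsection{Results on the Ising model under spin flip}
We show that on the lattice the scenario fails, in every dimension $d\ge2$.

The main example is the model of \cite{EFHR} itself, with unit nearest-neighbor couplings and symmetric flips. If the external field is slightly below $2/3$ and the temperature is low, then the trajectory passes through the regimes
\[
\text{Gibbs}\ \to\ \text{non-Gibbs}\ \to\ \text{Gibbs}\ \to\ \text{non-Gibbs}\ \to\ \text{Gibbs}
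\]
in this order. We locate the three middle regimes explicitly. If the flips are biased, the number of transitions of the same model can be made as large as we wish. Neither a field nor a bias is needed once finitely many further ferromagnetic couplings are allowed.

\subsection{Earlier work on transition times}
Transition times have been computed for the Curie--Weiss model \cite{KL,FHM}, and a sharp recovery time is known for the hard-core Widom--Rowlinson model on the lattice \cite{KK}. Reentrance into the Gibbsian regime occurs in the mean-field Potts model \cite{KM} and on trees \cite{EEIK,BKS}. On trees the Gibbs property may depend on the initial phase, and the analysis rests on recursions with no analogue on $\Z^d$. We know of no earlier example on $\Z^d$ in which an evolving Ising ferromagnet loses the Gibbs property twice.

We use the established strategy of looking for phase transitions in a conditioned system \cite{EFS,FP,EFHR}. Near its critical field an Ising antiferromagnet behaves like a hard-core gas \cite{DKS}, and we use a version of this correspondence. Decorating a graph to produce non-monotone behavior is an idea that appears in \cite{BHW}. Here the graph is fixed and the decorations are supplied by the conditioning.

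\subsection{Ideas of proof}
Conditioning on a configuration $\eta$ at time $t$ turns the initial spins into an Ising system whose field is $a$ where $\eta_x=+$ and $-b$ where $\eta_x=-$. The measure $\mu_t$ is Gibbsian exactly when this hidden system has a unique Gibbs measure for every $\eta$. Put $\d_+=2d-a$ and $\d_-=2d-b$. Both increase with time.

A single site with $\eta_x=+$, surrounded by minus spins, gains energy $2\d_+$ by turning minus. A tree of $n$ sites with $\eta=-$, surrounded by plus spins, gains $2n(\d_--2+2/n)$ by turning plus. When the site and the tree are adjacent, the two moves exclude each other. If $\d_+$ is small and $\d_-$ has just passed $2-2/n$, the gains are comparable, and a suitable network of sites and trees has two phases.

A little later the trees dominate, because each tree competes with only a few sites. Trees with $n+1$ sites cannot move yet. We prove that every $\eta$ then has a locally determined ground state, so the Gibbs property returns. It is lost again at the next resonance.

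The two phases are not related by a symmetry, so one cannot expect a fixed periodic network to show coexistence during a whole time interval. We therefore insert defects along a Sturmian sequence and tune their density to the given time. The low discrepancy of such sequences keeps the two phases balanced on all scales. This is proved with Zahradn\'ik's truncation method \cite{Z}; see \cite{KPZ} for earlier work on quasiperiodic Pirogov--Sinai theory.

\subsection{Discussion and open problems}
One case of the sharpness problem remains open: nearest-neighbor couplings with zero field and symmetric flips, all at once. There $\d_+=\d_-$, and the checkerboard conditioning has two ground states whenever this number is positive, so our mechanism produces no second Gibbsian regime. Theorem~\ref{thm:C} shows that a proof for this case must use more than ferromagnetism, finite range and translation invariance. Our results also say nothing about very small fields under symmetric flips, or about interacting dynamics.

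\subsection{Organization of the paper}
Section~\ref{sec:gibbs} fixes notation and Section~\ref{sec:model} states the results. Section~\ref{sec:strategy} formulates criteria for Gibbsianness and non-Gibbsianness and lists the parameters to which they apply. Section~\ref{sec:proofs} contains the proofs, and the appendix treats Sturmian sequences.

\section{Gibbs measures on the lattice}\label{sec:gibbs}
Throughout, $d\ge2$ and $\Omega=\{-1,+1\}^{\Z^d}$. Let $J:\Z^d\to[0,\infty)$ be even and finitely supported, with $J(0)=0$. For a field $g:\Z^d\to\mathbb R$ the formal Hamiltonian is
\[
\HH(\s)=-\sum_{\{x,y\}}J(x-y)\s_x\s_y-\sum_xg_x\s_x .
\]
The \emph{nearest-neighbor model} has $J(x)=\one_{|x|=1}$. We write $\GG(\b,g)$ for the set of Gibbs measures of $\b\HH$, and $\nu^\pm_{\L,g}$ for the Gibbs distributions in a finite set $\L$ with constant boundary condition $\pm$. We use three standard facts; see \cite[Chapters 3 and 6]{FV}.
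\begin{enumerate}
\item[(F1)] Finite-volume Gibbs distributions increase stochastically with the field and the boundary condition. The monotone limits $\nu^\pm_g$ exist, and $|\GG(\b,g)|=1$ iff $\nu^+_g(\s_x)=\nu^-_g(\s_x)$ for all $x$.
\item[(F2)] Changing $g$ at finitely many sites does not affect uniqueness.
\item[(F3)] If $g$ is a nonzero constant, then $|\GG(\b,g)|=1$, by the Lee--Yang theorem \cite{LM}.
\end{enumerate}

\begin{defn}
A probability measure on $\Omega$ is {\bf Gibbsian} if, for every $x$, the conditional law of the spin at $x$ given all other spins has a continuous and strictly positive version. Otherwise it is {\bf non-Gibbsian}.
\end{defn}

This is equivalent to being a Gibbs measure for an absolutely summable potential; see \cite{EFS}.

\section{The Ising model under independent spin-flip dynamics}\label{sec:model}
Let $\mu\in\GG(\b,H)$ be any Gibbs measure for a constant field $H$. Each spin is resampled independently, at rate $2$, from a law $(\pi_+,\pi_-)$ with $\pi_\pm>0$. The single-site transition probabilities are
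\[
p_t(\s_x,\eta_x)=e^{-2t}\one_{\s_x=\eta_x}+(1-e^{-2t})\pi_{\eta_x},
\]
and $\mu_t$ is the law at time $t$. The flips are \emph{symmetric} if $\pi_\pm=1/2$, which means that every spin flips at rate one.

We say that $(\mu_t)_{t>0}$ has \emph{at least $k$ non-Gibbsian windows} if there are time intervals
\[
N_1<G_1<N_2<\dots<G_{k-1}<N_k
\]
of positive length such that $\mu_t$ is non-Gibbsian on every $N_j$ and Gibbsian on every $G_j$.

\subsection{Main results}
We begin with the standard model.

\begin{thm}\label{thm:A}
Consider the nearest-neighbor model with symmetric flips, and let
\[
\frac23-\frac1{72d}<H<\frac23 .
\]
For all sufficiently large $\b$, the trajectory $(\mu_t)$ has at least two non-Gibbsian windows. More precisely, put
\[
\e=\tfrac43-2H,\qquad \d(t)=2d-H-\frac1{2\b}\log\coth t,
\]
and fix a compact subinterval of each of the three ranges in Table~\ref{tab}. For all large $\b$, the measure $\mu_t$ has the listed property whenever $\d(t)$ lies in that subinterval.
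\end{thm}

\begin{table}[h]
\caption{The regimes of Theorem~\ref{thm:A}, in chronological order.}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c}
range of $\d(t)$ & $\mu_t$\\ \hline
$\frac{3d}{3d-1}\e<\d<\frac{12d-3}{12d-7}\e$ & non-Gibbsian\\
$6\e<\d<\frac1{6d}$ & Gibbsian\\
$\frac{4d}{4d-1}(\frac16+\e)<\d<\frac{4d-1}{4d-2}(\frac16+\e)$ & non-Gibbsian
\end{tabular}
\end{table}

Since $\mu_t$ is Gibbsian for small and for large $t$ by \cite{EFHR}, there are at least four transitions. A bias in the dynamics can replace the field, and it can also produce many more windows.

\begin{thm}\label{thm:B}
Consider the nearest-neighbor model.
\begin{enumerate}
\item Let $H=0$ and $\pi_+=e^{-4\b H_0}$, where $\frac23-\frac1{72d}<H_0<\frac23$. For all large $\b$ and all $\mu\in\GG(\b,0)$ there are at least two non-Gibbsian windows.
\item Let $\pi_-=e^{-8d\b}$. For every $k$ there is an $H$ such that, for all large $\b$, there are at least $k$ non-Gibbsian windows.
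\end{enumerate}
\end{thm}

The last result concerns the fully symmetric situation. Given $k\ge2$, set $L=4(k+1)$, fix $0<\k<1/(2dk(k+1))$, and define
\begin{equation}\label{eq:J}
J(x)=\begin{cases}
1,&x\in\{\pm e_2,\pm2e_2,\pm3e_2,\pm4e_2\},\\
\k,&x=\pm Le_2\ \text{ or }\ x=\pm e_i\text{ with }i\ne2,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:C}
Consider the couplings \eqref{eq:J} with $H=0$ and symmetric flips. For all large $\b$ and all $\mu\in\GG(\b,0)$ there are at least $k$ non-Gibbsian windows.
\end{thm}

\section{Strategy of proofs}\label{sec:strategy}

\subsection{The hidden system}
As a function of $\s_x$, the weight $p_t(\s_x,\pm)$ is proportional to $e^{\pm h_\pm\s_x}$, where
\begin{equation}\label{eq:h}
h_\pm=\frac12\log\Big(1+\frac1{(e^{2t}-1)\pi_\pm}\Big).
\end{equation}
Put $a=h_+/\b+H$ and $b=h_-/\b-H$. For $\eta\in\Omega$ define the \emph{hidden field} by $g(\eta)_x=a$ if $\eta_x=+$, and $g(\eta)_x=-b$ if $\eta_x=-$. From now on $\HH$ is the Hamiltonian with this field, and $a,b>0$.

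The following criterion is of a familiar kind \cite{FP,EFHR}. We include a proof because we need both directions.

\begin{lem}\label{lem:crit}
The measure $\mu_t$ is Gibbsian iff $|\GG(\b,g(\eta))|=1$ for every $\eta\in\Omega$.
\end{lem}

\subsection{Rigidity and Gibbsianness}
A \emph{ground state} in $\L$ with boundary condition $\pm$ is a minimizer of $\HH$ among the configurations that equal $\pm$ outside $\L$.

\begin{defn}
The pair $(a,b)$ is {\bf rigid} if there is a cube $\L$ centered at $0$ with the following property. For every $\eta$, all ground states in $\L$, for both boundary conditions, have the same spin at $0$.
\end{defn}

\begin{prop}\label{prop:rigid}
For every compact set of rigid pairs there is $\b_0$ such that $|\GG(\b,g(\eta))|=1$ for all pairs in the set, all $\b\ge\b_0$ and all $\eta$.
\end{prop}

\subsection{Layered patterns and non-Gibbsianness}
Partition $\Z^d$ into translates of a box, called \emph{cells} and indexed by $v\in\Z^d$. Distances between cells, and connectedness of sets of cells, refer to the maximum norm on the indices. We assume that interacting sites lie in cells at distance at most one.

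For $\a\in[0,1]$ let
\[
\o_i=\lfloor(i+1)\a\rfloor-\lfloor i\a\rfloor\in\{0,1\},\qquad i\in\Z .
\]
We have $\o_i-\a=\phi_i-\phi_{i+1}$, where $\phi_i=i\a-\lfloor i\a\rfloor-\frac12$. Summation by parts gives, for finitely supported $f$,
\begin{equation}\label{eq:parts}
\Big|\sum_i(\o_i-\a)f_i\Big|\le\frac12\sum_i|f_i-f_{i-1}| .
\end{equation}

A \emph{layered pattern} consists of two ingredients.
\begin{itemize}
\item Three configurations $\eta,\s^+,\s^-$. In the cell $v$, each is the translate of a block that depends only on the letter $\o_{v_1}$.
\item Functions $m_v$ of the spins in the cell $v$, with values in $[0,1]$, such that $m_v(\s^+)=1$ and $m_v(\s^-)=0$.
\end{itemize}
A cell is \emph{correct} for $\s$ if there is $q\in\{+,-\}$ such that $\s=\s^q$ on all cells within distance one of it. Let $B(\s)$ be the set of incorrect cells.

\begin{prop}\label{prop:PS}
Let $c>0$ and $\a_1\in(0,1]$. Let $u$ be continuous on $[0,\a_1]$, with $u(0)\le-c$ and $u(\a_1)\ge c$. Suppose that a layered pattern satisfies
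\begin{equation}\label{eq:P}
\HH(\s)-\HH(\s^q)\ge c\,|B(\s)|+u(\a)\sum_v\big(m_v(\s)-m_v(\s^q)\big)
\end{equation}
for all $\a\in[0,\a_1]$, both $q$, and all $\s$ that differ from $\s^q$ at finitely many sites. Then for every $\b\ge\b_0$ there is an $\a$ with $|\GG(\b,g(\eta))|>1$. Here $\b_0$ depends only on $c$ and on the cell.
\end{prop}

Call a set of parameters a \emph{coexistence region} if each of its compact subsets has a $\b_0$ with the following property: for all parameters in the subset and all $\b\ge\b_0$, some $\eta$ has $|\GG(\b,g(\eta))|>1$.

\subsection{The resonances}
Let $r_n=2-2/n$ for $n\ge1$. For the nearest-neighbor model we use the coordinates
\[
\d_+=2d-a,\qquad \d_-=2d-b,
\]
and we write
\[
w_n=n(\d_--r_n)=2-(2-\d_-)n .
\]

\begin{prop}\label{prop:NNrigid}
For the nearest-neighbor model, all parameters in the following open sets are rigid:
\begin{align*}
\RR_n&=\{r_n<\d_-<r_{n+1},\ \ 0<2dn\,\d_+<w_n\},\qquad n\ge1,\\
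\RR_*&=\{r_3<\d_-<r_4,\ \ 0<\d_+<\tfrac1{6d},\ \ \tfrac52\d_+<w_3<3\d_+\}.
\end{align*}
\end{prop}

\begin{prop}\label{prop:NNcoex}
For the nearest-neighbor model and every $n\ge3$, the open set
\[
\WW_n=\{r_n<\d_-<r_{n+1},\ \ \d_+<1,\ \ (d-\tfrac14)w_n<\d_+<d\,w_n\}
\]
is a coexistence region.
\end{prop}

\begin{prop}\label{prop:zero}
Consider the couplings \eqref{eq:J} with $a=b=8-\d$, and let $1\le n\le k$.
\begin{enumerate}
\item The interval $r_n+2d\k<\d<r_{n+1}-2d\k$ consists of rigid parameters.
\item The interval $r_n<\d<r_n+\k/n$ is a coexistence region.
\end{enumerate}
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the general criteria}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Fix a site $x$, and let $g^x(\eta)$ be the field $g(\eta)$ with its value at $x$ replaced by $H$. Put $M^\pm_\L(\eta)=\nu^\pm_{\L,g^x(\eta)}(\s_x)$ for $\L\ni x$, and let $M^\pm(\eta)$ be the limits as $\L\uparrow\Z^d$.

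For finite $\L'\supset\L$, the law of the initial spins given $\eta_{\L'\sm x}$ satisfies the DLR equation in $\L$ for the field $g^x(\eta)$. Moreover $p_t(\s_x,+)=A+\frac12e^{-2t}\s_x$ with a constant $A$. By (F1) and martingale convergence as $\L'\uparrow\Z^d$, almost surely
\begin{equation}\label{eq:sand}
A+\tfrac12e^{-2t}M^-_\L(\eta)\le\mu_t(\eta_x=+\mid\eta_{\Z^d\sm x})\le A+\tfrac12e^{-2t}M^+_\L(\eta).
\end{equation}

Suppose that uniqueness holds for all $\eta$. By (F2), $M^+=M^-$. This function is both a decreasing and an increasing limit of local functions, so it is continuous. Positivity follows from $p_t>0$. Hence $\mu_t$ is Gibbsian.

Now suppose that uniqueness fails for some $\eta$. Choose $x$ with $\nu^+_{g(\eta)}(\s_x)>\nu^-_{g(\eta)}(\s_x)$. Changing the field at $x$ acts on both numbers by the same strictly increasing map, so $\rho=M^+(\eta)-M^-(\eta)$ is positive.

Given $\L$, let $\eta^\pm$ equal $\eta$ in $\L$ and $\pm$ elsewhere. By (F2) and (F3), uniqueness holds for $\eta^\pm$. Together with (F1) this gives
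\[
M^-(\eta^+)=M^+(\eta^+)\ge M^+(\eta),\qquad M^+(\eta^-)=M^-(\eta^-)\le M^-(\eta).
\]
Thus $M^-_{\L'}(\eta^+)-M^+_{\L'}(\eta^-)\ge\rho/2$ for large $\L'$. The cylinder sets given by $\eta^+$ and $\eta^-$ on $\L'$ have positive probability. By \eqref{eq:sand}, the conditional probabilities on these two sets differ by at least $\rho e^{-2t}/4$. Since $\L$ is arbitrary, no version is continuous at $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Fix a rigid pair and its cube $\L$, and let $\s^*_0(\eta)$ be the common ground-state spin. There are finitely many choices of $\eta_\L$. Hence there is $\theta>0$ such that, under both boundary conditions, every configuration with $\s_0\ne\s_0^*$ lies at least $\theta$ above the minimal energy. With $\theta/2$ in place of $\theta$, this persists in a neighborhood of the pair. By compactness it suffices to treat one such neighborhood.

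Define $\s^*_x$ by translation. By (F1), the probability of $\s_x\ne\s^*_x$ in $x+\L$ is at most $p=2^{|\L|}e^{-\b\theta/2}$ under every boundary condition. Take independent samples from two measures in $\GG(\b,g(\eta))$. Given both samples outside $x+\L$, they disagree at $x$ with probability at most $2p$. Any $j$ distinct sites contain at least $j/|\L|$ sites, none of which lies in the cube around another. So the samples disagree at all $j$ sites with probability at most $(2p)^{j/|\L|}$.

For large $\b$, path counting shows that there is almost surely no infinite path of disagreement in the interaction graph. By van den Berg's theorem \cite{B}, two Gibbs measures of a Markov specification with this property coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PS}]
Constants $C$ depend only on the cell.

\emph{Step 1: Contours.} We use the contour representation of \cite[Sections 7.2 and 7.3]{FV}, with cells in place of sites. Its derivation does not use translation invariance. A contour $\g$ is a connected component of $B(\s)$ together with the spins on it, and $|\g|$ is its number of cells. Each component of its complement carries a label $\pm$, which records the reference configuration seen along its boundary. The type $q$ of $\g$ is the label of the unbounded component. Let $I_\g$ be the union of the components with label $-q$, and let $\s_\g$ be the configuration whose only contour is $\g$.

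Let $V$ be a finite set of cells whose components have connected complements. Let $Z^q(V)$ be the sum of $e^{-\b(\HH(\s)-\HH(\s^q))}$ over the $\s$ that equal $\s^q$ outside $V$ and have all contours at distance more than one from $V^c$. Then
\begin{equation}\label{eq:poly}
Z^q(V)=\sum_\Gamma\prod_{\g\in\Gamma}z(\g),\qquad
z(\g)=e^{-\b(\HH(\s_\g)-\HH(\s^q))}\,\frac{Z^{-q}(I_\g)}{Z^q(I_\g)} .
\end{equation}
Here $\Gamma$ runs over families of contours of type $q$ at distance more than one from each other and from $V^c$. In the corresponding spin measure, a given $\g$ is an external contour with probability at most $z(\g)$. At most $C^j$ contours of size $j$ contain or surround a given cell.

\emph{Step 2: Truncated pressures.} Put $\tau=\b c/2$ and $\hat z(\g)=\min\{z(\g),e^{-\tau|\g|}\}$. Define $\hat Z^q(V)$ by using $\hat z$ in \eqref{eq:poly}. For large $\tau$ the cluster expansion \cite{KP} gives
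\[
\log\hat Z^q(V)=\sum_X\Phi^q(X),\qquad\sum_{X\ni v}|\Phi^q(X)|e^{|X|}\le1\quad\text{for all }v .
\]
The first sum runs over connected sets $X$ at distance more than one from $V^c$. The term $\Phi^q(X)$ collects the clusters whose supports have union $X$. Let $\partial V$ be the set of cells of $V$ adjacent to $V^c$, and put
\[
f^q_{j}(v)=\frac1j\sum_{X\ni v,\,|X|=j}\Phi^q(X).
\]
Then
\[
\Big|\log\hat Z^q(V)-\sum_{v\in V}\sum_{j\ge1}f^q_j(v)\Big|\le|\partial V| .
\]

The number $f^q_j(v)$ is a function of the letters $\o_{v_1-j},\dots,\o_{v_1+j}$. This function depends neither on $v$ nor on $\a$, and it is bounded by $e^{-j}$. The set $V$ is a disjoint union of at most $|\partial V|$ segments in direction $e_1$. Apply Lemma~\ref{lem:sturm} to each segment and sum over $j$. We obtain continuous functions $p^\pm(\a)$, with $|p^\pm|\le1$, such that
\begin{equation}\label{eq:press}
\big|\log\hat Z^q(V)-p^q(\a)|V|\big|\le C|\partial V| .
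\end{equation}

\emph{Step 3: Tuning.} If $\b c>2$, the intermediate value theorem yields an $\a$ with
\begin{equation}\label{eq:tune}
\b u(\a)=p^+(\a)-p^-(\a).
\end{equation}
Fix this $\a$ and note that $|\b u|\le2$. We show that $z(\g)\le e^{-\tau|\g|}$ for all contours, by induction on the number of cells in $\g$ and its interior.

By the induction hypothesis, $Z^\pm(I_\g)=\hat Z^\pm(I_\g)$. This is trivial if $I_\g$ contains no contour. Identify $q$ with $\pm1$. Since $|\partial I_\g|\le3^d|\g|$, the bounds \eqref{eq:P} and \eqref{eq:press} give
\begin{align*}
\b\big(\HH(\s_\g)-\HH(\s^q)\big)&\ge(\b c-2)|\g|-q\b u\,|I_\g|,\\
\log\frac{Z^{-q}(I_\g)}{Z^q(I_\g)}&\le-q(p^+-p^-)|I_\g|+C|\g| .
\end{align*}
The terms containing $|I_\g|$ cancel by \eqref{eq:tune}. Hence $z(\g)\le e^{-(\b c-C)|\g|}\le e^{-\tau|\g|}$ for large $\b$, which completes the induction.

\emph{Step 4: Two phases.} Let $V$ be a large cube. For large $\b$, the spin measure associated with $Z^q(V)$ gives probability at most $1/4$ to the event that an external contour contains or surrounds the cell $0$. Otherwise this cell carries $\s^q$. Limit points as $V\uparrow\Z^d$ are therefore two distinct elements of $\GG(\b,g(\eta))$.
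\end{proof}

\subsection{Proofs for the resonances}
We start with two observations used for both models.

\emph{Disagreeing ground states.} Suppose that the rigidity condition fails in a cube $\L$. Then for some $\eta$ there are ground states $\s$ and $\s'$, with boundary conditions $+$ and $-$, that differ at $0$. Since
\[
\HH(\s\vee\s')+\HH(\s\wedge\s')\le\HH(\s)+\HH(\s'),
\]
we may assume that $\s\ge\s'$. Let $D=\{x:\s_x\ne\s'_x\}$ and $D_\pm=\{x\in D:\eta_x=\pm\}$. Sites outside $D$ have a common spin in $\s$ and $\s'$.

For $S\subset D\cap\L$, neither raising $S$ in $\s'$ nor lowering $S$ in $\s$ decreases the energy. That is,
\begin{equation}\label{eq:stable}
\sum_{x\in S}g_x+\sum_{x\in S,\,y\notin S}J(x-y)\s'_y\ \le\ 0\ \le\ \sum_{x\in S}g_x+\sum_{x\in S,\,y\notin S}J(x-y)\s_y .
\end{equation}
We will contradict $0\in D$ using only sites within a bounded distance of $0$. We take $\L$ large enough to contain them.

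\emph{Energy relative to $\eta$.} Consider a regular graph with unit couplings, and let $\d_x$ be the degree minus $|g_x|$. Call $F=\{x:\s_x\ne\eta_x\}$ the set of \emph{flipped} sites. Checking the two kinds of edges gives the formal identity
\begin{equation}\label{eq:E}
\tfrac12\HH(\s)=\mathrm{const}-\sum_{x\in F}\d_x+2e_=(F)+2e_{\ne}(F).
\end{equation}
Here $e_=(F)$ counts the edges with $\eta_x=\eta_y$ that meet $F$, and $e_{\ne}(F)$ counts the edges with $\eta_x\ne\eta_y$ that lie inside $F$.

Suppose that a component $K$ of $\{\eta=+\}$ or of $\{\eta=-\}$ is a finite tree, with $\d_x=\d<2$ on $K$. Its sites and edges contribute to \eqref{eq:E} the amount
\begin{equation}\label{eq:tree}
\begin{cases}
0&\text{if }K\cap F=\emptyset,\\
-(2-(2-\d)|K|)&\text{if }K\subset F,\\
\text{at least }2-\d&\text{otherwise.}
\end{cases}
\end{equation}
The last line holds because a proper subset $S$ of a tree meets at least $|S|$ edges.

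\begin{proof}[Proof of Proposition~\ref{prop:NNrigid}]
For $S\subset D_\pm$, let $e(S)$ be the number of edges inside $S$. Let $j(S)$ be the number of edges from $S$ to sites outside $D$ with spin $\pm$. The left inequality in \eqref{eq:stable} for $D_+$, and the right one for $D_-$, read
\begin{equation}\label{eq:ej}
2e(S)+2j(S)\le\d_\pm|S| .
\end{equation}
In all cases $0<\d_+<1$ and $\d_-<r_{n+1}<2$, where $n=3$ for $\RR_*$. Applying \eqref{eq:ej} to single sites, edges, cycles and connected sets, we find:
\begin{enumerate}
\item[(a)] a neighbor of $D_\pm$ that is not in $D$ has spin $\mp$;
\item[(b)] no two sites of $D_+$ are adjacent;
\item[(c)] the components of $D_-$ are trees with at most $n$ sites.
\end{enumerate}

Let $T$ be a finite union of such trees, and let $T'\subset D_+$ be the set of its neighbors in $D\sm T$. By (a) and (b), the left inequality in \eqref{eq:stable} for $S=T\cup T'$ becomes
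\begin{equation}\label{eq:bal}
\sum_{\text{trees }K\text{ of }T}w_{|K|}\le\d_+|T'| .
\end{equation}
If $S$ is a whole component of $D$, then the two sides of \eqref{eq:stable} coincide, so \eqref{eq:bal} is an equality. In the same way, a site of $D_+$ with no neighbor in $D$ would force $\d_+=0$. Hence $0\in D$ implies that some tree $K$ contains $0$ or is adjacent to it.

In $\RR_n$ we have $w_{|K|}\ge w_n>2dn\,\d_+$, while $K$ has at most $2dn$ neighbors. This contradicts \eqref{eq:bal}.

Now consider $\RR_*$. Since $w_1>w_2>2/3>4d\,\d_+$, inequality \eqref{eq:bal} excludes trees with one or two sites. We claim that a tree $K$ with three sites has at most three neighbors in $D_+$.

Let $x\in K$ and $x+e\in D_+$, and let $y\in K$ be a neighbor of $x$ with $y-x\perp e$. The site $y+e$ is adjacent to both $D_+$ and $D_-$, so it lies in $D$ by (a). By (b) it lies in $D_-$, and hence in $K$. If $K$ is straight, this leaves only the two sites that prolong $K$. If $K=\{y,y+e,y+e'\}$ is bent, it leaves only $y+2e$, $y+2e'$ and $y+e+e'$. The claim follows.

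If $K$ shared a neighbor in $D_+$ with another tree, then \eqref{eq:bal} would give $2w_3\le5\d_+$, which is false. So $K$ and its neighbors in $D_+$ form a whole component of $D$. Equality in \eqref{eq:bal} then makes $w_3/\d_+$ an integer, contrary to $5/2<w_3/\d_+<3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NNcoex}]
Write $\ell=n+1$ and $w=w_n\in(0,1)$, and let $\a\le\a_1=1/2$. Then $\o$ has no two consecutive ones.

\emph{The pattern.} The sites $\ell y$, $y\in\Z^d$, are called \emph{nodes}. The $n$ sites strictly between two adjacent nodes form a \emph{rod}. The rod between $\ell y$ and $\ell(y+e_2)$ is \emph{blocked} if $y_2$ is even and $\o_{y_1}=1$. In that case we attach to it the extra site $\ell y+e_1+2e_2$. All other rods are \emph{open}. Set $\eta=-$ on the rods and the extra sites, and $\eta=+$ everywhere else; see Figure~\ref{fig}.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.3]
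\foreach \i in {0,4,8,12,16} \foreach \j in {0,4,8} \draw (\i,\j) circle (0.4);
\foreach \i in {0,4,8,12} \foreach \j in {0,4,8} \fill[gray] (\i+0.5,\j-0.5) rectangle (\i+3.5,\j+0.5);
\foreach \i in {0,4,8,12,16} \foreach \j in {0,4} \fill[gray] (\i-0.5,\j+0.5) rectangle (\i+0.5,\j+3.5);
\foreach \i in {4,12} {\fill (\i-0.5,0.5) rectangle (\i+0.5,3.5); \fill (\i+0.5,1.5) rectangle (\i+1.5,2.5);}
\end{tikzpicture}
\caption{The conditioning $\eta$ for $d=2$ and $n=3$. Nodes are circles, open rods are gray and blocked rods are black. Shaded sites have $\eta=-$.}\label{fig}
\end{figure}

Since $n\ge3$, the components of $\{\eta=-\}$ are the open rods and the blocked rods with their extra sites. These are trees with $n$ and $n+1$ sites, respectively. The sites with $\eta=+$ that are not nodes form the \emph{sea}. Every sea site has a neighbor in the sea: it has at least two neighbors that are neither nodes nor in rods, and at most one of these is an extra site.

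Obtain $\s^+$ from $\eta$ by flipping all open rods, and $\s^-$ by flipping all nodes. As cells take the boxes with a node as lowest corner, side $2\ell$ in direction $e_2$ and side $\ell$ in the other directions. Let $\xi_y=1$ if the spin at $\ell y$ is plus, and $\xi_y=0$ otherwise. Let $m_v$ be the average of $\xi$ over the two nodes of the cell $v$. This is a layered pattern.

\emph{The energy.} We split \eqref{eq:E} into local terms. Below, $c_0>0$ can be chosen uniformly on compact subsets of $\WW_n$.
\begin{itemize}
\item The sea sites and the edges between them contribute at least $(1-\d_+)|F\cap\mathrm{sea}|$. The edges between the sea and the trees contribute a nonnegative amount.
\item A blocked rod with its extra site, together with its edges to nodes, contributes $0$ if it is unflipped. Otherwise it contributes at least $c_0$, by \eqref{eq:tree} and $w_{n+1}<0$.
\item Consider an open rod between $\ell y$ and $\ell y'$, together with its two edges to these nodes. It contributes $-w\xi_y\xi_{y'}$ if it is entirely flipped and $\xi_y\xi_{y'}=1$, or if it is unflipped and $\xi_y\xi_{y'}=0$. In all other cases it contributes at least $c_0$ more.
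\item The node $\ell y$ contributes $-\d_+(1-\xi_y)$.
\end{itemize}
We have $-\xi_y\xi_{y'}=\frac12|\xi_y-\xi_{y'}|-\frac12(\xi_y+\xi_{y'})$, and the node $\ell y$ is incident to $2d-\o_{y_1}$ open rods. Let $U(\s)$ be the number of flipped sea sites plus the number of rods that incur the extra cost $c_0$. Note that $U(\s^\pm)=0$. After decreasing $c_0$ if necessary, we obtain
\[
\frac{\HH(\s)-\HH(\s^q)}2\ge c_0U(\s)+\frac w2\sum_{yy'\text{ open}}|\xi_y-\xi_{y'}|+\sum_y\Big(\d_+-dw+\frac w2\o_{y_1}\Big)\big(\xi_y-\xi_y(\s^q)\big).
\]
All rods in direction $e_1$ are open. Applying \eqref{eq:parts} along the lines in this direction, we may replace $\o_{y_1}$ by $\a$ at the price of half of the middle term. Thus
\begin{equation}\label{eq:final}
\HH(\s)-\HH(\s^q)\ge2c_0U(\s)+\frac w2\sum_{yy'\text{ open}}|\xi_y-\xi_{y'}|+u(\a)\sum_v\big(m_v(\s)-m_v(\s^q)\big),
\end{equation}
where $u(\a)=4(\d_+-dw+w\a/2)$. By the definition of $\WW_n$, we have $u(0)<0<u(1/2)$.

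Since $\o$ has no two consecutive ones, the endpoints of each blocked rod are joined by three open rods. Suppose that the first two terms on the right of \eqref{eq:final} receive no contribution within distance $3$ of a cell. Then $\xi$ is constant near that cell, and the cell is correct. These two terms are therefore at least $c|B(\s)|$, with $c>0$ uniform on compact subsets of $\WW_n$. Proposition~\ref{prop:PS} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Call the edges with coupling $1$ \emph{strong} and those with coupling $\k$ \emph{weak}. Every site has $8$ strong and $2d$ weak neighbors. Put $\k'=2d\k$.

(1) Define $e(S)$ and $j(S)$ as before, counting only strong edges. For $S\subset D_+$ or $S\subset D_-$, \eqref{eq:stable} gives
\[
2e(S)+2j(S)\le(\d+\k')|S|,\qquad\text{where }\d+\k'<r_{n+1}<2 .
\]
So a strong neighbor of $D_\pm$ outside $D$ has spin $\mp$. Moreover, the strong components of $D_+$ and of $D_-$ are trees with at most $n$ sites.

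No strong edge joins $D_+$ to $D_-$. Indeed, such an edge would lie among five consecutive sites of a line in direction $e_2$. These five sites are pairwise strongly adjacent, so all of them would belong to $D$. Three of them would then form a triangle in $D_+$ or in $D_-$, which is impossible.

Hence the strong component $K$ of $0$ in $D$ is one of these trees, and all its other strong neighbors lie outside $D$. The two inequalities in \eqref{eq:stable} for $S=K$ now give
\[
\big|\d|K|-2(|K|-1)\big|\le\k'|K| .
\]
This says that $|\d-r_{|K|}|\le\k'$, which is excluded by assumption.

(2) Put $w=n(\d-r_n)\in(0,\k)$ and $\a_1=1$. The sites $x$ with $x_2\bmod L\in\{0,4,\dots,4(n-1)\}$ are called \emph{beads}, and the others form the sea. Set $\eta_x=2\o_{x_1}-1$ on beads and $\eta_x=1-2\o_{x_1}$ on the sea. Cells are the segments in direction $e_2$ of length $L$ that start at $x_2\in L\Z$. Let $\s^\pm$ equal $\pm$ on beads and $\eta$ on the sea. Let $m_v$ be the indicator that the first bead of the cell $v$ has spin plus.

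The beads of a cell form a path of $n$ sites in the strong graph. This path is a whole strong component of sites with equal $\eta$. Weak edges join beads to beads and sea sites to sea sites.

Apply \eqref{eq:E} to the strong edges and the field. Each sea site has at least six strong neighbors in the sea. So a flipped sea site adds at least $6-\d-\k'>0$ to $\HH/2$, even after its weak edges are taken into account.

By \eqref{eq:tree}, the beads of the cell $v$ contribute a constant plus $w(2\o_{v_1}-1)m_v$ if they all have the same spin. Otherwise they contribute at least $2-\d$ more. Weak edges between beads contribute at least $\k\sum|m_v-m_{v'}|$, summed over pairs with $|v-v'|=1$.

Let $U(\s)$ count the flipped sea sites and the cells with unequal bead spins. By \eqref{eq:parts},
\[
\frac{\HH(\s)-\HH(\s^q)}2\ge(2-\d)U(\s)+(\k-w)\sum_{\{v,v'\}}|m_v-m_{v'}|+w(2\a-1)\sum_v\big(m_v(\s)-m_v(\s^q)\big).
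\]
The first two terms are at least a positive multiple of $|B(\s)|$, uniformly on compact subintervals. Proposition~\ref{prop:PS} applies with $u(\a)=2w(2\a-1)$.
\end{proof}

\subsection{Proofs of the main theorems}
By Lemma~\ref{lem:crit} and Proposition~\ref{prop:rigid}, compact sets of rigid parameters give Gibbsian times for large $\b$. By Lemma~\ref{lem:crit}, compact subsets of coexistence regions give non-Gibbsian times for large $\b$. It remains to follow the parameters as $t$ increases.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For symmetric flips $h_\pm=\frac12\log\coth t$. Hence $\d_+=\d(t)$ is continuous and strictly increasing, with range $(-\infty,2d-H)$. Writing $\d=\d(t)$, we have
\begin{equation}\label{eq:line}
\d_-=\d+\tfrac43-\e,\qquad w_3=3(\d-\e),\qquad w_4=4(\d-\tfrac16-\e),
\end{equation}
where $0<\e<1/(36d)$.

The first range in Table~\ref{tab} is the set where $(d-\frac14)w_3<\d<dw_3$. On it $\e<\d<\frac54\e$, so $r_3<\d_-<r_4$. The parameters lie in $\WW_3$.

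On the second range, $\d>6\e$ gives $\frac52\d<w_3<3\d$, and $\d<\frac1{12}$ gives $r_3<\d_-<r_4$. The parameters lie in $\RR_*$.

The third range is the set where $(d-\frac14)w_4<\d<dw_4$. On it $\d<1$ and
\[
0<\d_--r_4<\tfrac16(\tfrac16+\e)<\tfrac1{10}=r_5-r_4 .
\]
The parameters lie in $\WW_4$.

The three ranges are nonempty and occur in the stated order. Propositions~\ref{prop:NNrigid} and~\ref{prop:NNcoex} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Put $t=e^{-2\b s}$ and let $\b\to\infty$. By \eqref{eq:h},
\[
(\d_+,\d_-)\to(2d-2H_0-s,\ 2d-s),
\]
uniformly for $s$ in compact subsets of $(0,\infty)$. The limit runs along the line \eqref{eq:line} with $\e=\frac43-2H_0$. As $t$ increases, it meets the open sets $\WW_3$, $\RR_*$ and $\WW_4$ in this order. In each of them choose a compact segment of the line and a compact neighborhood of that segment. For large $\b$, the true parameters stay in these neighborhoods during three successive time intervals.

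(2) Take $H=2d-\e$, where $0<\e<1/(d(k+2)(k+3))$. Put $t=\b s$. By \eqref{eq:h}, we have $h_+/\b\to0$ and $h_-/\b\to4d-s$, uniformly for $s$ in compact subsets of $(0,4d)$. Hence
\[
(\d_+,\d_-)\to(\e,\ s-\e).
\]
Let $3\le n\le k+2$. As $\d_-$ runs from $r_n$ to $r_{n+1}$, the number $w_n$ runs from $0$ to $2/(n+1)$, which exceeds $2dn\e$. The line $\d_+=\e$ lies in $\WW_n$ for $\e/d<w_n<\e/(d-\frac14)$, and then in $\RR_n$ for $2dn\e<w_n<2/(n+1)$. So it meets $\WW_3,\RR_3,\WW_4,\RR_4,\dots,\WW_{k+2}$ in this order. We conclude as in (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Here $\d=8-\frac1{2\b}\log\coth t$ increases continuously from $-\infty$ to $8$. For $n\le k$, the choice of $\k$ gives
\[
r_{n+1}-r_n=\frac2{n(n+1)}>4d\k .
\]
Thus the intervals of Proposition~\ref{prop:zero} are nonempty. The $k$ coexistence intervals alternate with the $k$ rigid ones. Choose a compact subinterval of each and take $\b$ large.
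\end{proof}

\section{Appendix}

\subsection{Sums along Sturmian sequences}
The following estimate is a form of Hecke's classical observation \cite{He} on bounded remainders for rotations.

\begin{lem}\label{lem:sturm}
Let $j\ge1$ and $f:\{0,1\}^{2j+1}\to[-1,1]$. There is a continuous function $\bar f:[0,1]\to[-1,1]$ such that, for all $\a$ and all finite intervals $I\subset\Z$,
\[
\Big|\sum_{i\in I}f(\o_{i-j},\dots,\o_{i+j})-|I|\,\bar f(\a)\Big|\le4(j+1)^2 .
\]
\end{lem}

\begin{proof}
Define
\[
G(x)=f\Big(\big(\lfloor x+(l+1)\a\rfloor-\lfloor x+l\a\rfloor\big)_{|l|\le j}\Big),\qquad\bar f(\a)=\int_0^1G(x)\,dx .
\]
The function $\bar f$ is continuous by dominated convergence, and the $i$-th summand in the lemma is $G(i\a)$.

The function $G$ is a right-continuous step function of period one. Its jumps have size at most $2$ and occur only at the points $-l\a$ modulo one, with $-j\le l\le j+1$. Let $c_l$ be the jump at $-l\a$. If several of these points coincide, assign the jump to one of them and put $c_l=0$ for the others. Then $\sum_lc_l=0$.

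Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. The function $G(x)+\sum_lc_l\psi(x+l\a)$ is continuous and piecewise constant, so it equals its mean $\bar f(\a)$. The sums $\sum_{i\in I}\psi((i+l)\a)$ and $\sum_{i\in I}\psi(i\a)$ differ by at most $|l|$. Since $\sum_lc_l=0$, the error in the lemma is at most $\sum_l|c_l||l|\le4(j+1)^2$.
\end{proof}

\end{document}
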